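\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,geometry}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\red}{red}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ord}{ord}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{computation}[theorem]{Computation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Fixed points and local heights for $X_0(N)^*$]
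{Specialisation of fixed points\\ and local heights for $X_0(N)^*$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ad\v{z}aga, Derickx and Keller proved that for squarefree $N>714$ the curve
$X_0(N)^*$ carries a non-trivial $p$-adic height with no contribution from the
bad primes. We give a shorter proof. Supersingular fixed points of
Atkin--Lehner involutions are bounded by specialising from characteristic $0$,
with no use of optimal embeddings into definite quaternion orders. A single sum
of class numbers then controls both the genus and the number of linear
conditions. This settles every $N>170\,000$ by hand. For the remaining levels we
rely on the numerical output of the original computer calculation, which we have
neither repeated nor replaced.
\end{abstract}

\maketitle

\section{Introduction}

Let $N$ be squarefree, let $W=W_N$ be the Atkin--Lehner group, and let
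$X=X_0(N)^*=X_0(N)/W$, with genus $g$ and Jacobian $J$. Fix a prime $p\nmid N$
and take the cusp $b$ of $X$ as basepoint. Quadratic Chabauty \cite{BD18}
attaches to each $Z\in\NS(J)\otimes\Q$ of trace zero a $p$-adic height. It is a
sum of local heights $h_{Z,\ell}\colon X(\Q_\ell)\to\Q_p$, one for each prime
$\ell$. We use the terminology of \cite{ADK}.

\begin{definition}
The height attached to $Z$ is \emph{non-trivial} if $Z\neq0$. It is
\emph{supported at $p$} if $h_{Z,\ell}$ is identically zero on $X(\Q_\ell)$ for
every $\ell\neq p$.
\end{definition}

Our purpose is to simplify the proof of the main theorem of Ad\v{z}aga, Derickx
and Keller.

\begin{theorem}[\cite{ADK}]\label{thm:main}
For every squarefree $N>714$ and every prime $p\nmid N$, the curve $X_0(N)^*$
has a non-trivial $p$-adic height supported at $p$.
\end{theorem}

All but finitely many levels are covered by the following statement, whose proof
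needs no computer.

\begin{theorem}\label{thm:hand}
The conclusion of Theorem~\ref{thm:main} holds for every squarefree $N$ with
\begin{equation}\label{eq:criterion}
  \prod_{q\mid N,\ q\text{ odd prime}}\frac{q+1}{q^{3/5}+2}\ \geqslant\ 16.2 .
\end{equation}
Every squarefree $N>170\,000$ satisfies \eqref{eq:criterion}.
\end{theorem}

For comparison, the estimates in \cite{ADK} give the threshold
$2.87\times10^8$, which a computer search then lowers to $2\,589\,510$.

\subsection{Structure of the proof}
The Hecke algebra provides a $(g-1)$-dimensional space of correspondences of
trace zero. At a prime $\ell\mid N$, each loop of even length in the dual graph
imposes one linear condition. So we must show that there are fewer than $g-1$
such loops. This is the strategy of \cite{ADK}. We shorten it in two places.

First, an even loop comes from a supersingular fixed point of some $w_d$ on
$X_0(N/\ell)$. That curve has good reduction at $\ell$, and the fixed locus of
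$w_d$ is flat over $\Z_\ell$. Hence the point lifts to characteristic $0$, where
the fixed points have long been known.

Second, a CM discriminant belonging to $w_d$ lowers the genus when no prime of
$N/d$ is inert, and it produces loops when exactly one is. These cases exclude
each other, so each class number has to be counted only once. (If $2$ ramifies,
the class number is shared between the two cases.) The resulting sum is bounded
by an Euler product, and this gives \eqref{eq:criterion}.

\subsection{Overview of the paper}
Section~\ref{sec:background} states the standard results that we use.
Section~\ref{sec:loops} reduces the problem to counting even loops, and
Section~\ref{sec:count} counts them. Theorem~\ref{thm:hand} is proved in
Section~\ref{sec:bound} and Theorem~\ref{thm:main} in
Section~\ref{sec:existence}. Section~\ref{sec:example} contains an example.

\subsection{Relation to other work}
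Lemmata~\ref{lem:hecke}, \ref{lem:graph}, \ref{lem:conditions} and
\ref{lem:brandt} are contained in \cite[\S\S3--4]{ADK}; we reprove them in the
form we need. The orbit counting in Lemma~\ref{lem:orbits} and the use of
Ramar\'e's bounds are also adapted from that paper. Semi-stable models of
Atkin--Lehner quotients are studied as well by Xue \cite{Xue}, by Padurariu,
Park and Voight \cite{PPV}, and by Beneish and Wen \cite{BW}.

Both \cite[\S5]{ADK} and \cite{BW} count supersingular fixed points exactly, by
means of optimal embeddings. In \cite{ADK} this involves a two-to-one
correspondence, treated separately for $d=2$, $d=3$ and $d>3$, followed by
Eichler's formula and a $2$-adic embedding calculation. Only an upper bound is
needed, and Proposition~\ref{prop:lift} replaces all of this. Lifting
Atkin--Lehner fixed points is not a new idea: Ozman \cite{Ozman} does it for
$w_N$, using Deuring's lifting theorem, in her study of local points on twists.
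Section~\ref{sec:bound} replaces the two separate estimates of \cite[\S6]{ADK}
and the threshold analysis of \cite[\S7]{ADK}.

\subsection{Dependence on computer calculations}
No lemma of \cite{ADK} is assumed. For $714<N\leqslant170\,000$, however, our
proof is not independent of that paper, because it uses the reported output of
its \textsc{Magma} calculation. We state this output as
Computation~\ref{comp}, purely in terms of class numbers and Hecke matrices, and
we prove that it implies the theorem in that range. We have not rerun the
calculation. Some finite check seems hard to avoid, since by
\cite[Theorem~7.1]{ADK} the conclusion fails for $N=714$.

\section{Background}\label{sec:background}

The letters $\ell$ and $q$ denote primes, and $\omega(n)$ is the number of
primes dividing $n$. Thus $\#W=2^{\omega(N)}$.

\subsection{Local heights}
Let $\mathcal X/\Z_\ell$ be a semi-stable model of $X$. In the dual graph
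$\Gamma$ of its geometric special fibre, the length of an edge is the thickness
of the corresponding node. The minimal desingularisation replaces a node of
thickness $m$ by a chain of $m-1$ lines \cite[Corollary~10.3.25]{Liu}, which we
identify with the interior integer points of the edge. A point of $X(\Q_\ell)$
reduces to exactly one component of the desingularisation, and this component is
stable under Frobenius. This defines $\red\colon X(\Q_\ell)\to\Gamma$.

Suppose that $\Gamma$ has one vertex. Then its loops $e$ form a basis of
$H_1(\Gamma,\Q)$, and we write $Z_{ee}$ for the diagonal entries of the action
of $Z$ in this basis. We need the following special case of the formula of Betts
and Dogra; see \cite[Theorem~3.2]{BDMTV} and \cite[Theorem~3.11]{BDHS}.

\begin{theorem}\label{thm:BD}
Let $g\geqslant2$ and $\ell\neq p$, suppose that $\Gamma$ has one vertex, and
let $Z\in\NS(J)\otimes\Q$ have trace zero. Then $h_{Z,\ell}$ is a constant
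multiple of $j\circ\red$, where $j$ is a continuous function on $\Gamma$ with
$j(\red b)=0$. On each loop $e$ the function $j$ is a polynomial, whose second
derivative is a constant multiple of $Z_{ee}$.
\end{theorem}

In particular $h_{Z,\ell}=0$ for $\ell\nmid Np$, where $\Gamma$ is a point.

\subsection{The reduction of $X_0(N)$ and of its quotients}\label{ss:DR}
Write $N=\ell M$. By \cite[Theorem~VI.6.9]{DR} and \cite[Chapter~13]{KM}, the
curve $X_0(M)$ is smooth over $\Z_\ell$ and $X_0(N)$ is semi-stable. The special
fibre of $X_0(N)$ consists of two copies of $X_0(M)_{\F_\ell}$ crossing at the
supersingular points. We label the crossings by the points $x=(E,C)$ of the
first copy. The thickness at $x$ is
\[
  a_x=\tfrac12\#\Aut(E,C).
\]
The subgroup $W_M$ acts on each copy in the usual way. The involution $w_\ell$
exchanges the copies, and it permutes the crossings as Frobenius does.

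By \cite[Proposition~10.3.48]{Liu} and its proof, the quotient
$\mathcal X=X_0(N)/W$ is semi-stable over $\Z_\ell$, and smooth points map to
smooth points. A node $x$ maps to a smooth point if its stabiliser $W_x$
exchanges the two branches. Otherwise it maps to a node of thickness
$a_x\cdot\#W_x$.

\subsection{Fixed points in characteristic $0$}
For squarefree $d>1$ put
\[
  \cD(d)=\begin{cases}
    \{-4,-8\} & \text{if } d=2,\\
    \{-d,-4d\} & \text{if } d\equiv3\pmod4,\\
    \{-4d\} & \text{otherwise,}
  \end{cases}
  \qquad H(d)=\sum_{\Delta\in\cD(d)}h(\Delta),
\]
where $h(\Delta)$ is the class number of the order of discriminant $\Delta$. For
$\Delta\in\cD(d)$ and $q\nmid d$ put
\[
  s_q(\Delta)=\frac12\Bigl(1+\Bigl(\frac{\Delta}{q}\Bigr)\Bigr)
  \in\{0,\tfrac12,1\},
\]
except that $s_2(-4d)=1$ when $d\equiv3\pmod4$.

\begin{theorem}[\cite{Kluit}, \cite{Ogg}]\label{thm:Ogg}
Let $M$ be squarefree and $1<d\mid M$. In characteristic $0$, the fixed points
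of $w_d$ on $X_0(M)$ are the pairs $(E,C)$ for which $\End(E,C)$ has
discriminant in $\cD(d)$. The number of those with discriminant $\Delta$ is
\[
  c_M(\Delta)=h(\Delta)\prod_{q\mid M/d}2s_q(\Delta).
\]
\end{theorem}

\subsection{Ramar\'e's bounds}
Let $\chi$ be an odd primitive character of conductor $D$. By
\cite[Corollaries~1 and~3]{Ram1} and \cite[Corollary~2]{Ram2},
\begin{align}
  |L(1,\chi)|&\leqslant\tfrac12(\log D+5-2\log6), \label{eq:R1}\\
  |L(1,\chi)|&\leqslant\tfrac14(\log D+5-2\log3)
     &&\text{if $D$ is even,}\label{eq:R2}\\
  |(1-\tfrac12\chi(2))L(1,\chi)|&\leqslant\tfrac14(\log D+5-2\log\tfrac32)
     &&\text{if $D$ is odd.}\label{eq:R3}
\end{align}

\section{Only loops of even length impose conditions}\label{sec:loops}

Let $\T\subseteq\End(J)\otimes\Q$ be the $\Q$-algebra generated by the $T_q$
with $q\nmid N$.

\begin{lemma}\label{lem:hecke}
We have $\T\subseteq\NS(J)\otimes\Q$ and $\dim\T=g$.
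\end{lemma}

\begin{proof}
The $T_q$ commute and are fixed by the Rosati involution, which gives the
inclusion. We now use Atkin--Lehner theory \cite{AL}. The eigenspace in
$S_2(\Gamma_0(N))$ of a newform $f$ of level $N'\mid N$ has the basis $f|w_d$,
$d\mid N/N'$. The group $W_{N/N'}$ permutes this basis transitively, so the
eigenspace contains at most one line of $W$-invariants. Hence $\T$ acts on
$H^0(X_\C,\Omega^1)$ through $g$ distinct characters. As the action is faithful,
$\dim\T=g$.
\end{proof}

Let $N=\ell M$, and let $\Gamma_\ell$ be the dual graph of the model
$\mathcal X$ of \S\ref{ss:DR}. We call a loop \emph{even} if its length is even.

\begin{lemma}\label{lem:graph}
The graph $\Gamma_\ell$ has a single vertex $v_0$, and $\red b=v_0$. Its loops
correspond to the orbits $Wx$ of supersingular points with $W_x\subseteq W_M$,
and have length $a_x\cdot\#W_x$. Every point of $X(\Q_\ell)$ reduces to $v_0$ or
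to the midpoint of an even loop.
\end{lemma}

\begin{proof}
The elements of $W$ that exchange the two components are those outside $W_M$,
and cusps reduce to smooth points. So the first two sentences follow from
\S\ref{ss:DR}.

Frobenius carries the first branch at $x$ to the first branch at $w_\ell x$, and
$w_\ell$ carries this to the second branch at $x$. Thus Frobenius fixes each
node of $\mathcal X$ and exchanges its branches. It therefore reverses the chain
of $m-1$ lines above a node of thickness $m$. Only a middle line can be stable,
and there is one only if $m$ is even.
\end{proof}

\begin{lemma}\label{lem:conditions}
Let $g\geqslant2$ and let $Z\in\T$ have trace zero. If $Z_{ee}=0$ for every
$\ell\mid N$ and every even loop $e$ of $\Gamma_\ell$, then the height attached
to $Z$ is supported at $p$.
\end{lemma}

\begin{proof}
On an even loop, the function $j$ of Theorem~\ref{thm:BD} is affine and vanishes
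at both ends, so it is zero. By Lemma~\ref{lem:graph}, $j\circ\red=0$.
\end{proof}

\section{Counting even loops by specialisation}\label{sec:count}

We keep $N=\ell M$. Let $V_\ell$ be the number of even loops of $\Gamma_\ell$.
For $1<d\mid M$, let $\nu_\ell(d)$ be the number of supersingular points of
$X_0(M)(\overline{\F}_\ell)$ fixed by $w_d$.

\begin{lemma}\label{lem:orbits}
We have $V_\ell\leqslant2^{1-\omega(N)}\sum_{1<d\mid M}\nu_\ell(d)$.
\end{lemma}

\begin{proof}
We first show that at most $2^{\omega(M)}$ points $x=(E,C)$ have $a_x$ even.
Such a point has an automorphism $u$ with $u^2=-1$, so $E$ has $j$-invariant
$1728$. The group $\Aut(E)$ is $C_4$, $C_3\rtimes C_4$ or
$\mathrm{SL}_2(\F_3)$ \cite[Proposition~4.4]{Schoof}. In each case its subgroups
of order $4$ are conjugate, so we may fix $E$ and $u$. For $q\mid M$ the element
$u$ cannot act on $E[q]$ as an integer $c$, because $(u-c)/q$ is not integral.
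So $u$ preserves at most two lines of $E[q]$, and there are at most
$2^{\omega(M)}$ choices of $C$.

Now let $Wx$ be the orbit belonging to an even loop. If $W_x$ were trivial, the
orbit would consist of $2^{\omega(N)}>2^{\omega(M)}$ nodes of the same even
thickness $a_x$, which we have just excluded. So $1\neq W_x\subseteq W_M$. The
number of pairs $(y,d)$ with $y\in Wx$, $1<d\mid M$ and $w_dy=y$ is then
\[
  \frac{\#W}{\#W_x}\,(\#W_x-1)\geqslant2^{\omega(N)-1}.
\]
Summing over the even loops gives the lemma.
\end{proof}

\begin{proposition}\label{prop:lift}
For $1<d\mid M$ we have
\begin{equation}\label{eq:lift}
  \nu_\ell(d)\leqslant\sum_{\Delta\in\cD(d)}
  \bigl(1-s_\ell(\Delta)\bigr)\,c_M(\Delta).
\end{equation}
\end{proposition}

\begin{proof}
Let $Y$ be the smooth proper curve $X_0(M)$ over $\Z_\ell$. The fixed locus $F$
of $w_d$ is the inverse image of the diagonal under
$(1,w_d)\colon Y\to Y\times Y$, so it is locally defined by one equation. It
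contains no fibre of $Y$, since $w_d$ moves the cusps in every fibre. The fibres
are integral, so $F$ is a relative Cartier divisor, finite and flat over
$\Z_\ell$. Its generic fibre is reduced, because in characteristic $0$ an
involution has derivative $-1$ at a fixed point. Therefore each
$x\in F(\overline{\F}_\ell)$ is the reduction of exactly
\[
  m_x=\ord_x(w_d^*t-t)\geqslant1
\]
fixed points in characteristic $0$, where $t$ is a uniformiser of the special
fibre at $x$. Let $x$ be supersingular. Then $\ell$ does not split in the CM
field of any of these lifts \cite[Chapter~13, Theorem~12]{Lang}.

If $\ell$ is odd, it divides no $\Delta\in\cD(d)$. So every lift has
$s_\ell(\Delta)=0$, and \eqref{eq:lift} follows.

Now let $\ell=2$, so that $M$ and $d$ are odd. If $d\equiv7\pmod8$, then $2$
splits and $\nu_2(d)=0$. If $d\equiv1\pmod4$, then $s_2(-4d)=\frac12$. In
characteristic $2$ an involution has derivative $1$ at a fixed point, so
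$m_x\geqslant2$, and \eqref{eq:lift} follows again.

If $d\equiv3\pmod8$, then $s_2(-d)=0$, so it suffices to show that $x$ has a
lift of discriminant $-d$. Suppose that $(\C/\Lambda,C)$ is a lift of
discriminant $-4d$, and let $\cO$ be the maximal order of $\Q(\sqrt{-d})$. As
$C$ has odd order, $\Lambda$ is a proper $\Z[\sqrt{-d}]$-lattice. Hence
$\C/\Lambda\to\C/\cO\Lambda$ has degree $2$, and the image of $C$ is
$\cO$-stable, again because its order is odd. This gives a point of discriminant
$-d$. It reduces to the Frobenius conjugate of $x$, since Frobenius is the only
isogeny of degree $2$ out of a supersingular curve in characteristic $2$. The
set of reductions of points of discriminant $-d$ is Galois stable, so it
contains $x$.
\end{proof}

For $1<d\mid N$ and $\Delta\in\cD(d)$, write $s_q=s_q(\Delta)$ and put
\[
  P_0(\Delta)=\prod_{q\mid N/d}s_q,\qquad
  P_1(\Delta)=\sum_{\ell\mid N/d}(1-s_\ell)\prod_{q\mid N/(d\ell)}s_q .
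\]
For $i=0,1$ put
\[
  S_i=\sum_{1<d\mid N}\ \sum_{\Delta\in\cD(d)}
      \frac{h(\Delta)}{2^{\omega(d)}}\,P_i(\Delta).
\]

\begin{corollary}\label{cor:dimension}
If $g-1>S_1$, then $X$ has at least $g-1-S_1$ linearly independent $p$-adic
heights supported at $p$.
\end{corollary}

\begin{proof}
The hypothesis implies $g\geqslant2$. We have
$c_M(\Delta)=2^{\omega(N)-1-\omega(d)}h(\Delta)\prod_{q\mid M/d}s_q$, so
Lemma~\ref{lem:orbits} and Proposition~\ref{prop:lift} give
$\sum_{\ell\mid N}V_\ell\leqslant S_1$. Thus Lemma~\ref{lem:conditions} imposes
at most $1+S_1$ linear conditions, including the trace, on the $g$-dimensional
space $\T$.
\end{proof}

\section{A joint bound for the genus and the number of even loops}
\label{sec:bound}

Let $\varepsilon_2,\varepsilon_3\leqslant2^{\omega(N)}$ be the numbers of
elliptic points of order $2$ and $3$ on $X_0(N)$, and put
\[
  A=\frac1{12}\prod_{q\mid N}\frac{q+1}2,\qquad
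  \delta=\frac12+\frac1{2^{\omega(N)}}
  \Bigl(\frac{\varepsilon_2}4+\frac{\varepsilon_3}3\Bigr).
\]
Then $\delta\leqslant\frac{13}{12}$. If $N$ is even, then $\varepsilon_3=0$ and
$\delta\leqslant\frac34$.

\begin{lemma}\label{lem:joint}
We have
$\displaystyle g-1-S_1\geqslant A-\delta-\sum_{1<d\mid N}2^{-\omega(d)}H(d)$.
\end{lemma}

\begin{proof}
The classical genus formula reads $g(X_0(N))-1=2^{\omega(N)}(A-\delta)$. By
Theorem~\ref{thm:Ogg}, the numbers of fixed points of the non-trivial elements
of $W$ add up to $2^{\omega(N)}S_0$. So Riemann--Hurwitz gives
\begin{equation}\label{eq:genus}
  g-1=A-\delta-\tfrac12S_0 .
\end{equation}
Now $P_0(\Delta)$ and the summands of $P_1(\Delta)$ are distinct terms in the
expansion of
\[
  \prod_{q\mid N/d}\bigl(s_q+(1-s_q)\bigr)=1,
\]
all of whose terms are non-negative. Hence $P_0(\Delta)+P_1(\Delta)\leqslant1$,
and $S_0+S_1\leqslant\sum_{1<d\mid N}2^{-\omega(d)}H(d)$.
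\end{proof}

\begin{lemma}\label{lem:H}
If $d>1$ is odd and squarefree, then $H(d)$ and $H(2d)$ are at most
$1.35\,d^{3/5}$.
\end{lemma}

\begin{proof}
The value $H(3)=2$ satisfies the bound. For the others, recall that
$h(-D)=\frac{\sqrt D}\pi L(1,\chi_{-D})$ for fundamental $-D<-4$. Recall also
that $h(-4d)=h(-d)$ if $d\equiv7\pmod8$, and $h(-4d)=3h(-d)$ if
$3<d\equiv3\pmod8$. Ramar\'e's inequalities therefore give upper bounds
$\frac{\alpha}{\pi}\sqrt d\,(\log d+\beta)$ with the following constants.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|c|c|c|c}
 & \text{by} & \alpha & \beta & \frac{10\alpha}{\pi}\exp(\frac{\beta}{10}-1)\\
\hline
H(d),\ d\equiv7\ (8) & \eqref{eq:R1} & 1        & 1.417 & <1.35\\
H(d),\ d\equiv3\ (8) & \eqref{eq:R3} & 2/3      & 4.190 & <1.19\\
H(d),\ d\equiv1\ (4) & \eqref{eq:R2} & 1/2      & 4.190 & <0.90\\
H(2d)                & \eqref{eq:R2} & 1/\sqrt2 & 4.883 & <1.35
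\end{array}
\]
Finally $y\leqslant\exp(y-1)$, applied to $y=(\log d+\beta)/10$, gives
$\log d+\beta\leqslant10\exp(\frac\beta{10}-1)\,d^{1/10}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hand}]
Let $n$ be the odd part of $N$. Put $\gamma=1$ if $N$ is odd and
$\gamma=\frac32$ if $N$ is even, and let
\[
  \Pi=\sum_{d\mid n}\frac{d^{3/5}}{2^{\omega(d)}}
     =\prod_{q\mid n}\frac{q^{3/5}+2}2 .
\]
By Lemma~\ref{lem:H}, the divisors $d>2$ contribute at most
$1.35\gamma(\Pi-1)$ to the sum in Lemma~\ref{lem:joint}. The divisor $d=2$, if
present, contributes $1$. Since $\frac{13}{12}<1.35$ and
$\frac34+1<1.35\cdot\frac32$, we obtain
\[
  g-1-S_1>A-1.35\,\gamma\Pi
  =\frac{\gamma\Pi}{12}\Bigl(\prod_{q\mid n}\frac{q+1}{q^{3/5}+2}-16.2\Bigr).
\]
The first assertion now follows from Corollary~\ref{cor:dimension}.

For the second, write the factor at $q$ as $q^{2/5}r(q)$, where
$r(q)=(q+1)/(q+2q^{2/5})$. The derivative of $r$ has the sign of
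$6q^{2/5}-5-4q^{-3/5}$, which is positive for $q\geqslant3$. At
$q=3,5,7,11,13,17$ the values of $r$ exceed
\[
  0.655,\quad0.681,\quad0.704,\quad0.739,\quad0.753,\quad0.775 .
\]
The product of the first five of these numbers exceeds $0.174$, and that of all
six exceeds $0.135$. Let $N>170\,000$, so that $n>85\,000$. If
$\omega(n)\leqslant5$, the product in \eqref{eq:criterion} is at least
$0.174\cdot85000^{2/5}>16.2$. If $\omega(n)\geqslant6$, we use that the factors
$q^{2/5}r(q)$ increase with $q$ and exceed $1$. The product is then at least
$0.135\cdot(3\cdot5\cdot7\cdot11\cdot13\cdot17)^{2/5}>19$.
\end{proof}

\begin{remark}
The table also gives $H(d)\ll\sqrt d\log d$. Hence
$S_1\ll\log N\prod_{q\mid N}(1+\frac12\sqrt q)\ll\sqrt N\log N$, and
Corollary~\ref{cor:dimension} recovers the lower bound $g-O(\sqrt N\log N)$ of
\cite{ADK} for the number of independent heights supported at $p$.
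\end{remark}

\section{Heights supported at $p$ for all $N>714$}\label{sec:existence}

Fix $\ell\mid N$. For $q\nmid N$, the operator $T_q$ acts on rational divisors
supported on the supersingular points, by summing over the isogenies of degree
$q$. Its matrix is the Brandt matrix. Put $\sgn(w_d)=-1$ if $\ell\mid d$, and
$\sgn(w_d)=1$ otherwise. To the loop $e$ of $\Gamma_\ell$ with orbit $Wx$ attach
the divisor
\[
  \tilde e=\sum_{w\in W}\sgn(w)\,[wx].
\]
These divisors form a basis of the $\sgn$-eigenspace of $W$, and $T_q$ preserves
this eigenspace. Let $\mathsf M_{\ell,q}$ be the matrix of $T_q$ in this basis.

\begin{lemma}\label{lem:brandt}
If $f\in\Q[t]$ and $Z=f(T_q)$, then $Z_{ee}=f(\mathsf M_{\ell,q})_{ee}$ for
every loop $e$ of $\Gamma_\ell$.
\end{lemma}

\begin{proof}
Orient the edges of the dual graph of $X_0(N)$ from the first component to the
second. Its homology is then the space of supersingular divisors of degree $0$,
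with the above action of $T_q$ \cite[\S3]{Ribet}. The quotient map induces a map
$\pi_*$ from this space to $H_1(\Gamma_\ell,\Q)$. It commutes with $T_q$, being
the map induced by $J\to J_0(N)$ on the character groups of the toric parts.
With $e$ oriented as the image of the edge $x$, the edge $wx$ maps to
$\sgn(w)e$. So $\pi_*\tilde e=\#W\cdot e$, and $T_q$ has the same matrix in both
bases.
\end{proof}

The following is the only input that we take from \cite{ADK}. It is the output
of the calculation reported in the proof of Theorem~7.1 there, restricted to the
range that we need.

\begin{computation}[Ad\v{z}aga, Derickx, Keller]\label{comp}
Put $B=S_1+\sum_{\ell\mid N}k_\ell$, where $k_2=7$, $k_3=4$ and $k_\ell=2$ for
$\ell>3$. Every squarefree $N$ with $714<N\leqslant170\,000$ and $g\geqslant2$
satisfies one of the following.
\begin{enumerate}
\item $g>B+1$.
\item $N\leqslant6510$, and there are a prime $q\nmid N$ and $f\in\Q[t]$ with
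these two properties. The operator $f(T_q)$ on $S_2(\Gamma_0(N))^W$ is non-zero
of trace zero, and $f(\mathsf M_{\ell,q})_{ee}=0$ for every $\ell\mid N$ and
every even loop $e$ of $\Gamma_\ell$.
\end{enumerate}
\end{computation}

\begin{remark}
We explain how the notation compares. The number evaluated in \cite{ADK} is
\[
  \sum_{\ell\mid N}\Bigl(k_\ell+2^{1-\omega(N)}
  \sum_{1<d\mid N/\ell}\nu_\ell(N,d)\Bigr),
\]
with $\nu_\ell(N,d)$ given by the closed formulae of \cite[\S5.2]{ADK}. For
$d\mid N/\ell$ these formulae are the right-hand side of \eqref{eq:lift},
written out case by case, so this number is $B$. We use only this identity of
expressions, and not the theorem that they count fixed points. The equations in
(2) are the linear system of \cite[\S4.1]{ADK}. The basis used there differs
from ours by a rescaling, which does not change diagonal entries.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
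By Theorem~\ref{thm:hand} we may assume $714<N\leqslant170\,000$. We have
$g\geqslant2$, since the squarefree levels with $g\leqslant1$ are at most $238$
\cite[Propositions~3.1 and~3.2]{GL}. In case (1) of Computation~\ref{comp} we
have $g-1>S_1$, and Corollary~\ref{cor:dimension} applies. In case (2),
$Z=f(T_q)$ is a non-zero element of $\T$ of trace zero. Its height is supported
at $p$ by Lemmata~\ref{lem:brandt} and~\ref{lem:conditions}.
\end{proof}

\section{An example}\label{sec:example}

Corollary~\ref{cor:dimension} is sharper than the criterion $g>B+1$ of
\cite{ADK}, because the terms $k_\ell$ are absent. Take $N=247=13\cdot19$, for
which $A=\frac{35}6$ and $\delta=\frac56$. The prime $19$ splits in
$\Q(\sqrt{-13})$, and $13$ is inert in $\Q(\sqrt{-19})$. From $H(13)=2$,
$H(19)=4$ and $H(247)=12$ we find $S_0=1+3=4$ and $S_1=2$. So $g=4$ by
\eqref{eq:genus}. The criterion $g>B+1=7$ fails. But $g-1-S_1=1$, so class
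numbers alone show that $X_0(247)^*$ has a non-trivial height supported at $p$.

\end{document}
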